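\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate,etoolbox,hyperref}
\AtEndEnvironment{proof}{\phantom{}\qed}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\FPpoly}{\mathsf{FP}/\mathrm{poly}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\title{Subtraction-Free Circuits for Regular Matroids and Positive Semidefinite Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Subtraction-Free Circuits for Matroids and Determinants}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hertrich, Kober, and Loho showed that the basis generating polynomial of a regular matroid on $n$ elements has a $(+,\times,/)$-circuit of size $O(n^3)$. We lower this bound to $O(n+r^3)$, where $r$ is the rank. We then show that polynomial size does not require regularity: for arbitrary rational positive semidefinite matrices $Q_e$, the polynomial $\det(\sum_e x_eQ_e)$ has uniform $(+,\times,/)$-circuits of polynomial size. This yields such circuits for all complex unimodular matroids, that is, for all matroids with a matrix-tree theorem over $\mathbb{C}$. Unless $\sharpP\subseteq\FPpoly$, the ternary matroids representable over a field $\F$ have polynomial-size circuits exactly when $\F$ has characteristic two. Our circuits for determinants use no matroid decomposition. They simulate Gram--Schmidt orthogonalization exactly, and certify every cancellation inside the circuit.
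\end{abstract}

\section{Introduction}

Many polynomials with nonnegative coefficients are easy to evaluate because they are determinants, and the usual algorithms for determinants rely on cancellation. \emph{Subtraction-free complexity}, introduced by Fomin, Grigoriev, and Koshevoy~\cite{FGK}, asks whether addition, multiplication, and division suffice. Circuits with only these gates keep rounding errors under control on positive inputs, and they tropicalize to $(\max,+,-)$-circuits and ReLU networks. In general, forbidding subtraction can increase the size of a circuit exponentially~\cite{FGK}.

A natural test case is the \emph{basis generating polynomial} $f_M:=\sum_B x^B$ of a matroid $M$, where $B$ ranges over the bases and $x^B:=\prod_{e\in B}x_e$. Graphs on $k$ vertices admit $(+,\times,/)$-circuits of size $O(k^3)$~\cite{FGK}. Using Seymour's decomposition~\cite{Seymour}, Hertrich, Kober, and Loho~\cite{HKL} obtained size $O(n^3)$ for regular matroids on $n$ elements, and for the slightly larger class of Max-Flow-Min-Cut matroids. They did not expect their theorem to extend much further.

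\paragraph{Contribution.}
We strengthen their theorem in two directions. First, the cubic term only needs to depend on the rank or the corank.

\begin{theorem}\label{thm:rank}
If $M$ is a regular matroid of rank $r$ on $n$ elements, then $f_M$ has a $(+,\times,/)$-circuit of size $O(n+\min\{r,n-r\}^3)$. A polynomial-time algorithm builds it from an independence oracle.
\end{theorem}

This matches the bound of~\cite{FGK} for graphs. For dense regular matroids, where $n=\Theta(r^2)$, it replaces $O(n^3)$ by $O(n^{3/2})$.

Second, we remove the structural hypothesis. If a totally unimodular matrix $A$ of full row rank represents $M$, then $f_M=\det(AXA^\top)$ with $X:=\mathrm{diag}(x_1,\dots,x_n)$~\cite{Maurer}. Our main result is that such determinants never require subtraction, whether or not $A$ is unimodular.

\begin{theorem}\label{thm:main}
Let $Q_1,\dots,Q_n$ be rational positive semidefinite matrices whose sum is nonsingular. Then $\det(x_1Q_1+\dots+x_nQ_n)$ has a $(+,\times,/)$-circuit whose size and construction time are polynomial in the encoding length of the matrices. In particular, this holds for
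\[
\det(AXA^\top)=\sum_{|B|=r}\det(A_B)^2\,x^B
\]
whenever $A\in\Q^{r\times n}$ has rank $r$.
\end{theorem}

\paragraph{Implications beyond regular matroids.}
A matroid is \emph{complex unimodular}, or a \emph{sixth-root-of-unity matroid}, if it is represented by a complex matrix whose nonzero subdeterminants are sixth roots of unity. These are exactly the matroids with $f_M=\det(AXA^*)$ for some complex matrix $A$, see~\cite[Section~8]{COSW}. They include all regular and near-regular matroids and need not be binary.

\begin{theorem}\label{thm:complex}
If $M$ is a complex unimodular matroid on $n$ elements, then $f_M$ has a $(+,\times,/)$-circuit of size $n^{O(1)}$. A polynomial-time algorithm builds it from a representation as above.
\end{theorem}

Together with a hardness result for dyadic matroids, this determines the exact range of tractability among the classes of ternary matroids studied by Whittle~\cite{Whittle}. The regular matroids are the case $\F=\F_2$.

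\begin{theorem}\label{thm:dichotomy}
Let $\F$ be a field, and consider the matroids representable over both $\F_3$ and $\F$. If $\F$ has characteristic two, their basis generating polynomials have $(+,\times,/)$-circuits of polynomial size. Otherwise they do not, unless $\sharpP\subseteq\FPpoly$.
\end{theorem}

\paragraph{Implications on neural networks.}
Replacing $(+,\times,/)$ by $(\max,+,-)$ turns a circuit for $\sum_Bc_Bx^B$, with all $c_B>0$, into a circuit for $\max_B\sum_{e\in B}x_e$. A ReLU network simulates the latter with three neurons per gate~\cite[Section~2.1]{HKL}.

\begin{corollary}
The maximum weight of a basis is computed by $(\max,+,-)$-circuits and ReLU networks of size $O(n+\min\{r,n-r\}^3)$ for regular matroids, and of size polynomial in the encoding length for matroids given by a rational matrix.
\end{corollary}

\paragraph{Proof techniques.}
Theorem~\ref{thm:rank} uses the decomposition strategy of~\cite{HKL}. The new points are to dualize only the piece that is being removed, and to charge its cost to the loss of rank, even when the piece is graphic only in the dual.

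Theorem~\ref{thm:main} needs a different method. We store a quantity $a$ of unknown sign as a pair of gates computing $w+a$ and $w-a$. Heron's square root iteration shrinks $w$ towards $|a|$ without subtraction. This lets a circuit compute a sum of squares plus a positive margin \emph{exactly}, provided that the margin is at most exponentially smaller than the stored bounds. We write every Gram--Schmidt pivot of $AXA^\top$ in this form.

The difficulty is that the ratios $x_e/x_f$ are unbounded. The circuit must therefore recognize linear dependencies among the heavy columns, although it cannot test which columns are heavy. For each $j$, we form a smooth indicator of the $j$ heaviest columns and do exact binary arithmetic on it. The resulting errors are controlled by the gap after the $j$-th largest weight, and a telescoping argument combines all gaps.

\paragraph{Limitations.}
If $r$ and $n-r$ are both of order $n$, as for cubic graphs, Theorem~\ref{thm:rank} is still cubic in $n$. We were not able to prove a subcubic bound in this case, and leave it open. The polynomial in Theorem~\ref{thm:main} has a considerably larger degree, which we have not optimized, and it depends on the bit length of the entries.

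\paragraph{Related work.}
Aprile~\cite{Aprile} recently gave extended formulations of size $O(rn)$ for regular matroids. This supersedes the linear programming consequence in~\cite{HKL}. He suggests that his construction should also give smaller circuits, and names the graphic case as the bottleneck. Black, Hertrich, Kober, and Loho~\cite{BHKL} show that almost all matroids require ReLU networks of exponential size, so some hypothesis on the matroid is necessary. The preprint~\cite{VEF} concerns virtual extended formulations for efficiently solvable problems in general, and we claim no priority for polynomial bounds in the tropical setting. Such bounds do not imply our theorems, since tropicalization forgets the coefficients.

Counting the bases of a represented matroid is $\sharpP$-hard over every field, see~\cite[Appendix~A]{KN}. Pendavingh~\cite{Pendavingh} singles out the dyadic case, for which we know of no earlier hardness proof.

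Several of our tools have precedents. Hrube\v{s}~\cite{Hrubes} simulates signed computations by monotone ones after adding a dominating polynomial. That weighted least-squares projections are bounded independently of the weights is due to Stewart~\cite{Stewart} and Todd~\cite{Todd}, and Lemma~\ref{lem:glue} can be read as a branch-free relative of the layered least squares of Vavasis and Ye~\cite{VY}. The generalized inverse in Lemma~\ref{lem:alternative} follows Decell's use of the Cayley--Hamilton theorem~\cite{Decell}.

\section{Preliminaries}

\subsection{Arithmetic circuits}

As in~\cite{HKL}, the inputs of a $(+,\times,/)$-circuit are variables, every other gate has two predecessors, and the size counts the non-input gates. Every gate is positive on the positive orthant, so outputs of one circuit may be substituted into another. Constants are not supplied. However, $1=x_1/x_1$, and hence a positive rational number with $b$ bits costs $O(b)$ gates. We also allow the symbol $0$, never as a divisor, and eliminate it through $a+0=a$ and $a\cdot0=0/a=0$.

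\subsection{Matroid basics}

Our terminology follows Oxley~\cite{Oxley}. A simple regular matroid of rank $r$ has at most $\binom{r+1}{2}$ elements~\cite{Heller}. For duals, $1$-sums, and $2$-sums along an element $d$, we have the following identities, see~\cite[Sections~4 and~5]{HKL}:
\begin{gather}
f_{M^*}(x)=x^{E(M)}f_M(1/x),\qquad f_{M_1\oplus_1M_2}=f_{M_1}f_{M_2},\label{eq:dual}\\
f_{M_1\oplus_2M_2}=f_{M_2/d}\cdot f_{M_1}\big|_{x_d=f_{M_2\setminus d}/f_{M_2/d}}.\label{eq:twosum}
\end{gather}

\paragraph{Star-mesh transformations.}
Write $f_G$ for the spanning tree polynomial of a connected loopless graph $G$, and merge parallel edges by adding their weights. Let $y$ be the total weight at a vertex $v$. Deleting $v$ and adding $x_{uv}x_{u'v}/y$ to the weight of $uu'$, for all pairs of neighbors $u,u'$, gives a weighted graph $G'$ with $f_G=yf_{G'}$~\cite[Lemma~7.3]{FGK}. Thus a graph with $m$ edges and $k$ vertices needs $O(m+k^3)$ gates.

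\paragraph{$3$-sums.}
Let binary matroids $N_1,N_2$ share a triangle $T$ that contains no cocircuit of either. Represent them so that they span $\F_2$-spaces $V_1,V_2$ with $V_1\cap V_2=\spn T$. Taking the union and deleting $T$ gives the \emph{$3$-sum} $N_1\oplus_3N_2$. Note that $E(N_i)\setminus T$ still spans $V_i$. We need the following consequence of Seymour's theorem.

\begin{proposition}[{\cite[Proposition~5.7]{BMS}, see also~\cite[Section~3]{HKL}}]\label{prop:leaf}
Suppose that $M$ is regular and $3$-connected, and is neither graphic, nor cographic, nor $R_{10}$. Then $M$ or $M^*$ is the $3$-sum of a regular matroid and a graphic matroid with at least nine elements.
\end{proposition}

These decompositions, as well as $1$-sums, $2$-sums, and the graphs involved, can be found in polynomial time from an independence oracle~\cite{BMS,HKL}.

\section{Bounding the size by the rank}

The next lemma is the local star-mesh reduction of~\cite{HKL}, with the cost measured in vertices. We include a short proof.

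\begin{lemma}\label{lem:threesum}
Let $N=N_1\oplus_3M(G)$ along $T$, where $G$ is connected and loopless, with $m+3$ edges and $k+3$ vertices. There is a set $T'\subseteq T$ such that $N':=N_1\setminus(T\setminus T')$ has rank $r(N)-k$ and
\[
f_N(x)=g\cdot f_{N'}(x,c),
\]
where $g$ and $c=(c_t)_{t\in T'}$ are computed from the variables of $E(G)\setminus T$ with $O(m+k^3)$ gates.
\end{lemma}
\begin{proof}
Let $W$ be a subspace of $\spn T$. Let $g_W$ be the sum of $x^F$ over the forests $F\subseteq E(G)\setminus T$ with $\spn(F\cup T)=V_2$ and $\spn F\cap\spn T=W$. Let $h_W$ be the sum of $x^I$ over the sets $I\subseteq E(N_1)\setminus T$ that form a basis of $V_1/W$. For such a forest we have $(V_1+V_2)/\spn F\cong V_1/W$, so $f_N=\sum_Wg_Wh_W$. Index the five subspaces by $0$, by $t\in T$, and by $T$. With $e_2(z):=z_1z_2+z_1z_3+z_2z_3$ and variables $z$ on $T$, we obtain in the same way
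\begin{align*}
f_{N_1}(x,z)&=h_0+\sum_tz_th_t+e_2(z)h_T,\\
f_G(x,z)&=g_0e_2(z)+\sum_tg_t\sum_{t'\neq t}z_{t'}+g_T.
\end{align*}
Star-mesh transformations at the $k$ vertices outside the triangle give $f_G=g\cdot e_2(z+c)$, where $g$ and $c$ do not depend on $z$. Comparing coefficients yields $g_0=g$, $g_t=gc_t$, and $g_T=ge_2(c)$. Hence $f_N=g\cdot f_{N_1}(x,c)$. Let $T':=\{t:c_t\neq0\}$. The rank of $N'$ is $\dim V_1=r(N)-k$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:rank}]
By~\eqref{eq:dual}, it suffices to achieve size $O(n+r^3)$. We treat the constant $1$ as an input and prove the bound $\Phi(M):=\alpha n+\beta r^3$ by induction on $n$, where $\alpha$ is a large constant and $\beta:=\alpha+1$. The case $n=0$ is trivial. Deleting a loop or merging two parallel elements costs at most one gate, so let $M$ be simple.

The bound is clear for graphic matroids and for $R_{10}$. Suppose that $M=M(G)^*$ for a connected graph $G$ on $k\geq2$ vertices. By simplicity, all degrees are at least three, so $r=n-k+1>k/2$. Star-mesh transformations and~\eqref{eq:dual} then give size $O(n+r^3)$. If $M$ is a $1$-sum, both summands have positive rank, and $\Phi(M_1)+\Phi(M_2)+1\leq\Phi(M)$.

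Next let $M=M_1\oplus_2M_2$, where $M_i$ has $n_i\geq3$ elements and rank $r_i$, with $r_2\leq r_1$. Then $n=n_1+n_2-2$ and $r=r_1+r_2-1$. Since $M_2\setminus d$ is simple, we have $r_2\geq2$ and $n_2\leq\binom{r_2+1}{2}+1\leq r_2^2$. Moreover,
\[
r^3-r_1^3-(r_2-1)^3=3r_1(r_2-1)r\geq\tfrac32r_2^3.
\]
So~\eqref{eq:twosum} gives size at most
\[
\Phi(M_1)+\Phi(M_2\setminus d)+\Phi(M_2/d)+2\leq\Phi(M)+\alpha r_2^2+2-\tfrac12\beta r_2^3\leq\Phi(M).
\]

In the remaining case, Proposition~\ref{prop:leaf} lets us apply Lemma~\ref{lem:threesum} to some $N\in\{M,M^*\}$ with $m\geq6$. If $N=M$, put $M':=N'$. The loss of rank $\Delta:=r-r(M')$ then equals $k$. If $N=M^*$, put $M':=(N')^*$ and evaluate $g$ and $c$ at $1/x$. Two applications of~\eqref{eq:dual} give
\[
f_M(x)=x^{E(G)\setminus T}\,c^{T'}\,g\cdot f_{M'}(x,1/c),
\]
so dualizing costs only $O(m)$ further gates. Here $\Delta=m-|T'|-k\geq m-3-k$. The edges at a vertex outside the triangle contain a cocircuit of the $3$-connected matroid $N$, so there are at least three of them. Each vertex of the triangle meets an edge outside $T$, because $T$ contains no cocircuit. Therefore $2m\geq3k+3$, which gives $\Delta\geq m/3-2\geq0$ and $k\leq2\Delta+3$.

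In both situations the reduction costs $O(m+\Delta^3)$ gates and removes at least $m-3\geq m/2$ elements. Since $\Phi(M)-\Phi(M')\geq\alpha m/2+\beta\Delta^3$, the induction closes. The same estimates bound the number of recursive calls, and each call takes polynomial time.
\end{proof}

\section{Computing with inequalities}\label{sec:calculus}

Let $K:=\Q(x_1,\dots,x_n)$. In this section and the next, we keep adding gates to a single $(+,\times,/)$-circuit.

\begin{definition}
For $a,b\in K$, we write $a\preceq b$ if $b-a$ is zero or is computed by a gate of the circuit built so far. We write $a\succ0$ if $a\succeq0$ and $a\neq0$, and $|a|\preceq w$ if $-w\preceq a\preceq w$. For $b\succeq0$, we write $a\lesssim b$ if $a\preceq\kappa b$ for a known positive integer $\kappa$ with polynomially many bits, and we define $|a|\lesssim b$ accordingly.
\end{definition}

A hypothesis $a\preceq b$ thus names an existing gate, and a conclusion $a\preceq b$ asks us to add gates. The functions $a$ and $b$ themselves need not be computed and may change sign.

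Here ``polynomial'' refers to the encoding length of the matrix $A$ fixed in Section~\ref{sec:det}. Every statement includes the claim that the new gates are found in polynomial time, and every statement will be used polynomially often. The only other quantity to watch is the bit length of $\kappa$. A product of polynomially many such constants is harmless, and we indicate the growth whenever a constant passes through a loop.

\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}[(i)]
\item The relation $\preceq$ is transitive. Inequalities can be added, multiplied by any $c\succeq0$, and divided by any $c\succ0$.
\item If $|a|\preceq w$ and $|a'|\preceq w'$, then $|a\pm a'|\preceq w+w'$ and $|aa'|\preceq ww'$.
\item If $a_1,\dots,a_m\succeq0$, then $(\sum_ia_i)^2\preceq2m\sum_ia_i^2$.
\item If $a,b\succ0$ and $a^m\preceq b^m$, then $a\preceq b$.
\item If $|a|\preceq w_i$ and $w_i\succ0$ for $i\in[m]$, then there is $w\succ0$ with $|a|\preceq w$ and $w\preceq mw_i$ for all $i$.
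\end{enumerate}
\end{lemma}
\begin{proof}
Rule (i) and the first half of (ii) are immediate. For the product, use
\[
2(ww'\pm aa')=(w+a)(w'\pm a')+(w-a)(w'\mp a').
\]
The identity $a^2-ab+b^2=(a^3+b^3)/(a+b)$ gives $a_ia_j\preceq a_i^2+a_j^2$, and summing proves (iii). For (iv), divide $b^m-a^m$ by $\sum_{l<m}a^lb^{m-1-l}$. For (v), divide the $i$-th hypothesis by $w_i$, add the results, and put $w:=m/\sum_iw_i^{-1}$.
\end{proof}

The following lemma is our substitute for subtraction.

\begin{lemma}\label{lem:cancel}
Let $|a|\preceq w$ with $w\succ0$, and let $k\geq1$. With $O(k)$ gates we obtain $v\succ0$ such that
\[
|a|\preceq v\qquad\text{and}\qquad v^2\preceq a^2+2^{-k}w^2.
\]
In particular, $a^2\succeq-2^{-k}w^2$.
\end{lemma}
\begin{proof}
Start with $y_0:=(w+a)/2$ and $z_0:=(w-a)/2$, and put
\[
y_{l+1}:=\frac{y_l^2}{y_l+z_l},\qquad z_{l+1}:=\frac{z_l^2}{y_l+z_l}.
\]
Then $y_l-z_l=a$ for all $l$. We have $w^2-2y_0z_0=y_0^2+z_0^2$ and
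\[
y_lz_l-2y_{l+1}z_{l+1}=\frac{y_lz_l(y_l^2+z_l^2)}{(y_l+z_l)^2}.
\]
The right-hand sides are subtraction-free, so $4y_{k+1}z_{k+1}\preceq2^{-k}w^2$. Now take $v:=y_{k+1}+z_{k+1}$. It satisfies $v+a=2y_{k+1}$, $v-a=2z_{k+1}$, and $v^2=a^2+4y_{k+1}z_{k+1}$.
\end{proof}

\section{Handling general determinants}\label{sec:det}

\subsection{Proof of the main result}

Fix $A\in\Z^{r\times n}$ of rank $r$. Let $a_1,\dots,a_r$ be its rows, written as column vectors. Let $A_i$ consist of the first $i$ rows, and let $V_i\subseteq K^n$ be their span. The key step is the following proposition. For a graph, $\phi$ is a unit flow and $\psi$ is a vector of potential differences, and the last condition makes both nearly optimal in energy.

\begin{proposition}\label{prop:pair}
For each $i\in[r]$, there are $\phi,\psi\in K^n$ with
\[
A_i\phi=(0,\dots,0,1)^\top\qquad\text{and}\qquad\psi\in a_i+V_{i-1},
\]
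and there are $p_e,q_e\succ0$ such that, for all $e,f\in[n]$,
\[
|\phi_e|\preceq p_e,\qquad|\psi_e|\preceq q_e,\qquad p_f^2q_e^2\lesssim x_f/x_e.
\]
\end{proposition}

We first deduce the main theorem, and prove the proposition afterwards.

\begin{proof}[of Theorem~\ref{thm:main}]
Symmetric Gaussian elimination writes $Q_e=\sum_l\lambda_{el}b_{el}b_{el}^\top$ with rational $\lambda_{el}>0$ and integer vectors $b_{el}$, in polynomial time. Take these vectors as the columns of $A$, and substitute $\lambda_{el}x_e$ for their variables. It therefore suffices to compute $\det(AXA^\top)$.

Put $\langle y,z\rangle:=\sum_ex_ey_ez_e$. Let $g_i\in a_i+V_{i-1}$ be orthogonal to $V_{i-1}$ for this form, and let $d_i:=\langle g_i,g_i\rangle$. Then $\det(AXA^\top)=d_1\cdots d_r$. By induction on $i$, we find $v_{i,e}\succ0$ and derive
\begin{equation}\label{eq:invariant}
d_i\succ0,\qquad|g_{i,e}|\preceq v_{i,e},\qquad x_ev_{i,e}^2\preceq2d_i\qquad(e\in[n]).
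\end{equation}
The first relation says that a gate computes $d_i$, which proves the theorem. Because the constant in~\eqref{eq:invariant} is always $2$, no constants accumulate in this induction.

Take $\phi,\psi,p,q$ from Proposition~\ref{prop:pair}, and put $\tau:=(\sum_fp_f^2/x_f)^{-1}$. Then $x_eq_e^2/\tau=\sum_fp_f^2q_e^2x_e/x_f\lesssim1$. Define
\[
b_e:=g_{i,e}-\frac{\tau\phi_e}{x_e},\qquad
w_e:=q_e+\frac{\tau p_e}{x_e}+\sum_{l<i}\sum_f\frac{x_fq_fv_{l,f}v_{l,e}}{d_l}.
\]
Since $g_i=\psi-\sum_{l<i}\langle\psi,g_l\rangle g_l/d_l$, we have $|g_{i,e}|\preceq w_e$ and $|b_e|\preceq w_e$.

Every summand $t$ of $w_e$ satisfies $x_et^2\lesssim\tau$. We have just seen this for $q_e$. For the second summand, $\tau^2p_e^2/x_e\preceq\tau$ by the definition of $\tau$. For the others, \eqref{eq:invariant} gives
\[
x_et^2=\frac{x_ev_{l,e}^2}{d_l}\cdot\frac{x_fv_{l,f}^2}{d_l}\cdot x_fq_f^2\preceq4x_fq_f^2\lesssim\tau.
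\]
By Lemma~\ref{lem:rules}(iii), we can thus choose a polynomially bounded $k$ with
\begin{equation}\label{eq:margin}
2^{-k}\sum_ex_ew_e^2\preceq\tau/2.
\end{equation}

Because $\phi^\top g_i=1$, expanding the squares yields the identity
\[
d_i=\sum_ex_eb_e^2+\tau+\tau^2\sum_e\frac{p_e^2-\phi_e^2}{x_e}.
\]
The first sum is $\succeq-\tau/2$ by Lemma~\ref{lem:cancel} and~\eqref{eq:margin}. The last sum is $\succeq0$ by Lemma~\ref{lem:rules}(ii). Hence $d_i\succeq\tau/2$, and in particular $d_i\succ0$. Finally, apply Lemma~\ref{lem:cancel} to $|g_{i,e}|\preceq w_e$ with the same $k$. The resulting bounds $v_{i,e}$ satisfy $\sum_ex_ev_{i,e}^2\preceq d_i+\tau/2\preceq2d_i$, which completes~\eqref{eq:invariant}.
\end{proof}

\subsection{Linear algebra with soft bits}

Fix $\gamma\succ0$, to be thought of as a gap between heavy and light weights. Call $a\in K$ \emph{bounded} if $|a|\lesssim1$, and write $a\equiv b$ if $|a-b|\lesssim\gamma$. Both notions apply to matrices entrywise. By Lemma~\ref{lem:rules}, congruences can be added, and can be multiplied by bounded elements. If $a\succeq1/2$, then $1/a$ is bounded.

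\begin{definition}
Write $\bar u:=1-u$. A \emph{soft bit} is an element $u$ with $u\succeq0$, $\bar u\succeq0$, and $u\bar u\lesssim\gamma$. A \emph{soft integer} is an element given as $\sum_{l=0}^{m-1}2^l(u_l-u'_l)$, where all $u_l,u'_l$ are soft bits and the number $m$ of digits is polynomial.
\end{definition}

Soft bits satisfy $u^2\equiv u$, and soft integers are bounded.

\begin{lemma}\label{lem:arithmetic}
Sums and products of polynomially many matrices of soft integers are again matrices of soft integers. The coefficients of the characteristic polynomial of a square matrix of soft integers are soft integers.
\end{lemma}
\begin{proof}
Evaluate a Boolean gate with at most three inputs on soft bits $u_i$ by its multilinear extension. The result $\beta$ is the sum of $\prod_iu_i^{\sigma_i}\bar u_i^{1-\sigma_i}$ over the accepted assignments $\sigma$, and $\bar\beta$ is the sum over the rejected ones. So $\beta\bar\beta$ is a sum of at most $16$ terms, each $\preceq u_i\bar u_i$ for some $i$. Hence $\beta$ is a soft bit, and the constant grows by a factor of at most $16$ per gate.

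The extension of conjunction is the product. The identity
\[
u+v+w=\mathrm{xor}(u,v,w)+2\,\mathrm{maj}(u,v,w)
\]
holds in $K$, since both sides are multilinear and agree on $\{0,1\}^3$. Thus the school algorithms for addition and multiplication, applied to the positive and negative parts, are exact. On inputs with $m$ and $m'$ digits, they return $\max\{m,m'\}+1$ and $m+m'+O(1)$ digits, respectively. Therefore the number of digits stays polynomial in iterated sums and products. Berkowitz's formula~\cite{Berkowitz} expresses the characteristic polynomial as a product of matrices whose entries are $0$, $1$, or, up to sign, iterated products of submatrices.
\end{proof}

\begin{lemma}\label{lem:zero}
Soft integers have the following properties.
\begin{enumerate}[(i)]
\item For each soft integer $a$, there are a soft bit $\theta$ and a bounded element $a^*$ with $\bar\theta a\equiv0$ and $a^*a\equiv\theta$. We call $\theta$ the \emph{support bit} of $a$.
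\item If $Y$ is a matrix of soft integers and $Y^\top Y\equiv0$, then $Y\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $a=\sum_l2^l\delta_l$ with $\delta_l=u_l-u'_l=u_l\bar u'_l-\bar u_lu'_l$. The soft bit $\eta_l:=u_l\bar u'_l+\bar u_lu'_l$ satisfies $|\delta_l|\preceq\eta_l\preceq1$, so $\bar\eta_l\delta_l\equiv0$. Also, $\eta_l-\delta_l^2=u_l\bar u_l+u'_l\bar u'_l\equiv0$. Put
\[
\pi_l:=\eta_l\prod_{k>l}\bar\eta_k,\qquad\theta:=\sum_l\pi_l=1-\prod_l\bar\eta_l,\qquad\beta_l:=2^l+\sum_{k<l}2^k\delta_k\delta_l.
\]
Then $\theta$ is a soft bit with $\bar\theta a\equiv0$. We have $\beta_l-1=\sum_{k<l}2^k(1+\delta_k\delta_l)\succeq0$, so $1/\beta_l$ is bounded. Since $\pi_l\delta_k\equiv0$ for $k>l$ and $\pi_l\delta_l^2\equiv\pi_l$, we get $\pi_l\delta_la\equiv\pi_l\beta_l$. Hence $a^*:=\sum_l\pi_l\delta_l/\beta_l$ works.

(ii) Let $y$ be a column of $Y$, so that $\sum_ky_k^2\equiv0$. By Lemma~\ref{lem:cancel}, the element $\sigma_i:=1+\sum_{k\neq i}(y_i^*y_k)^2$ satisfies $\sigma_i\succeq1/2$. By (i), $y_i^3(y_i^*)^2\equiv y_i$. Thus $y_i\sigma_i\equiv y_i(y_i^*)^2\sum_ky_k^2\equiv0$, and we multiply by the bounded element $1/\sigma_i$.
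\end{proof}

In (ii), the constant in the conclusion is at most the constant in the hypothesis times a factor of polynomial bit length that depends only on $Y$. So (ii) can be iterated polynomially often.

The next lemma provides a generalized inverse, and a soft bit that indicates whether a linear system is unsolvable.

\begin{lemma}\label{lem:alternative}
Let $B$ be a matrix of soft integers with $m$ rows, and let $b$ be a vector of $m$ soft integers. There are a bounded matrix $C$, a bounded vector $h$, and a soft bit $\theta$ such that
\[
BCB\equiv B,\qquad\bar\theta b\equiv\bar\theta BCb,\qquad h^\top B\equiv0,\qquad h^\top b\equiv\theta.
\]
\end{lemma}
\begin{proof}
Let $H:=BB^\top$ and $\det(\lambda I-H)=\sum_{l=0}^mc_l\lambda^{m-l}$. Let $\theta_l$ be the support bit of $c_l$, and put
\[
\pi_l:=\theta_l\prod_{k>l}\bar\theta_k,\qquad P_l:=\sum_{k=0}^lc_kH^{l-k},\qquad P:=\sum_{l=0}^m\pi_lP_l.
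\]
The matrix $P$ is symmetric, and its entries are soft integers by Lemma~\ref{lem:arithmetic}. The Cayley--Hamilton theorem gives $H^{m-l}P_l=-\sum_{k>l}c_kH^{m-k}$. Since $\pi_lc_k\equiv0$ for $k>l$, it follows that $H^mP\equiv0$.

If $H^kP\equiv0$ with $k\geq2$, then $Y:=H^{k-1}P$ satisfies $Y^\top Y=PH^{k-2}H^kP\equiv0$, so $Y\equiv0$ by Lemma~\ref{lem:zero}(ii). Descending in $k$, we reach $HP\equiv0$. One more application, to $Y:=B^\top P$, gives $PB\equiv0$.

Write $P=cI-HR$, where $c:=\sum_l\pi_lc_l$ and $R:=-\sum_{l\geq1}\pi_lP_{l-1}$. Let $\hat c:=\sum_l\pi_lc_l^*$. We have $\pi_k\pi_l\equiv0$ for $k\neq l$, and $\bar\theta_0=\bar\theta_0c_0\equiv0$. Therefore
\[
\hat cc\equiv\sum_l\pi_l=1-\prod_l\bar\theta_l\equiv1.
\]
With $C:=\hat cB^\top R$, this gives $I-BC\equiv\hat cP$, and hence $BCB\equiv B$.

Finally, let $y:=Pb$, let $\theta$ be the support bit of $\sigma:=y^\top y$, and put $h:=\sigma^*Py$. Then $h^\top B\equiv0$ and $h^\top b=\sigma^*\sigma\equiv\theta$. Lemma~\ref{lem:zero}(ii) gives $\bar\theta y\equiv0$, so $\bar\theta(I-BC)b\equiv0$.
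\end{proof}

\subsection{Combining the scales}

We now use several gaps $\gamma_j$ at once, and write $\equiv_j$ for congruence with respect to $\gamma_j$. Boundedness does not depend on $j$. The next lemma produces one \emph{exact} solution of a linear system that respects all scales simultaneously.

\begin{lemma}\label{lem:glue}
Let $D$ be an integer matrix of full row rank and $c$ an integer vector, both of polynomial encoding length. For $j\in[m]$, let $W_j$ be a diagonal matrix of soft bits with respect to $\gamma_j$, and put $\bar W_j:=I-W_j$. Assume that $\bar W_jW_l\equiv_j0$ for all $l\leq j$. Then there is a bounded vector $y$ with $Dy=c$ such that, for every $j$, every bounded scalar $\theta$, and every bounded vector $z$,
\[
\theta c\equiv_jDW_jz\qquad\text{implies}\qquad\theta\bar W_jy\equiv_j0.
\]
\end{lemma}
\begin{proof}
Let $B_j:=DW_j$. By Lemma~\ref{lem:alternative}, there is a bounded $C_j$ with $B_jC_jB_j\equiv_jB_j$. Let $D^+:=D^\top(DD^\top)^{-1}$. Starting from $y_0:=0$, define
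\[
\rho_j:=c-Dy_j,\qquad y_j:=y_{j-1}+W_jC_j\rho_{j-1},\qquad y:=y_m+D^+\rho_m.
\]
Then $Dy=c$ and $\rho_j=(I-B_jC_j)\rho_{j-1}$. The matrices $C_j$ are constructed independently of each other, so their constants merely multiply in this recursion. Thus all $\rho_j$, all $y_j$, and $y$ are bounded, and $y-y_j=R_j\rho_j$ for a bounded matrix $R_j$.

The assumption on the $W_l$ gives $\bar W_jy_j\equiv_j0$ and $y_{j-1}\equiv_jW_jy_{j-1}$. If $\theta c\equiv_jB_jz$, then $\theta\rho_{j-1}\equiv_jB_j(z-\theta y_{j-1})$. Multiplying by $I-B_jC_j$ shows that $\theta\rho_j\equiv_j0$. Hence $\theta\bar W_jy=\theta\bar W_jy_j+\bar W_jR_j\theta\rho_j\equiv_j0$.
\end{proof}

It remains to choose the scales. Put $\xi_e:=x_e^n$. Let $E_j$ be the $j$-th elementary symmetric polynomial in $\xi_1,\dots,\xi_n$, and let $E_j^e$ be the one that omits $\xi_e$. Define $t_j:=E_j/E_{j-1}$ for $j\in[n]$, and for $j\in[n-1]$ define
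\[
\gamma_j:=\frac{t_{j+1}}{t_j},\qquad u_{j,e}:=\frac{\xi_eE^e_{j-1}}{E_j},\qquad U_j:=\mathrm{diag}(u_{j,1},\dots,u_{j,n}).
\]
Informally, $t_j$ is the $j$-th largest of the $\xi_e$, and $U_j$ selects the $j$ largest ones. Note that $t_1=\sum_e\xi_e$ and $1/t_n=\sum_e1/\xi_e$, so $t_n\preceq\xi_e\preceq t_1$.

\begin{lemma}\label{lem:levels}
For $j\in[n-1]$, the $u_{j,e}$ are soft bits with respect to $\gamma_j$, and
\[
\gamma_j\preceq1,\qquad u_{j,e}\preceq\xi_e/t_j,\qquad\bar u_{j,e}\preceq t_{j+1}/\xi_e.
\]
For $l\leq j$, we have both $\bar U_jU_l\equiv_j0$ and $\bar U_jU_l\equiv_l0$.
\end{lemma}
\begin{proof}
The recurrence $E_j=E_j^e+\xi_eE^e_{j-1}$ computes all these polynomials. It also shows that $\bar u_{j,e}=E_j^e/E_j$, $E^e_{j-1}\preceq E_{j-1}$, and $\xi_eE_j^e\preceq E_{j+1}$. This gives the bounds on $u_{j,e}$ and $\bar u_{j,e}$.

Next, $1-\gamma_j=S_{j,j}/E_j^2$, where $S_{a,b}:=E_aE_b-E_{a-1}E_{b+1}$. For $0\leq a\leq b$, introducing one more variable $\xi$ turns $S_{a,b}$ into
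\[
S_{a,b}+\xi(S_{a-1,b}+S_{a,b-1})+\xi^2S_{a-1,b-1}.
\]
Here $S_{a,b}=0$ if $a=-1$ or $a=b+1$, and without variables only $S_{0,0}=1$ is nonzero in this range. So $S_{j,j}\succeq0$, that is, $\gamma_j\preceq1$.

For $l\leq j$, we now get $u_{l,e}\bar u_{j,e}\preceq t_{j+1}/t_l=\gamma_l\cdots\gamma_j$, which is $\preceq\gamma_l$ and $\preceq\gamma_j$. The case $l=j$ shows that $u_{j,e}$ is a soft bit.
\end{proof}

\begin{proof}[of Proposition~\ref{prop:pair}]
Let $b:=(0,\dots,0,1)^\top\in\Z^i$. By Gaussian elimination, find an integer matrix $D$ of full row rank with kernel $V_{i-1}$. Lemma~\ref{lem:levels} allows us to apply Lemma~\ref{lem:glue} twice. The list $U_1,\dots,U_{n-1}$ gives a bounded solution of $A_i\phi=b$. The list $\bar U_{n-1},\dots,\bar U_1$, with the gaps in the same reversed order, gives a bounded solution of $D\psi=Da_i$. Thus $\psi\in a_i+V_{i-1}$.

\emph{Bounds at one scale.} Fix $j$, and apply Lemma~\ref{lem:alternative} to $A_iU_j$ and $b$ to obtain $C$, $h$, and $\theta_j$. First, $\bar\theta_jb\equiv_jA_iU_j(\bar\theta_jCb)$. Second, $z:=A_i^\top h$ satisfies $U_jz\equiv_j0$ and $Dz=(h^\top b)Da_i$, so $\theta_jDa_i\equiv_jD\bar U_jz$. Lemma~\ref{lem:glue} therefore yields
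\[
\bar\theta_j\bar U_j\phi\equiv_j0\qquad\text{and}\qquad\theta_jU_j\psi\equiv_j0.
\]
Multiply $\phi_f$ by $1=\theta_j+\bar\theta_ju_{j,f}+\bar\theta_j\bar u_{j,f}$, and $\psi_e$ by $1=\bar\theta_j+\theta_j\bar u_{j,e}+\theta_ju_{j,e}$. This gives
\[
|\phi_f|\lesssim\theta_j+u_{j,f}+\gamma_j,\qquad|\psi_e|\lesssim\bar\theta_j+\bar u_{j,e}+\gamma_j.
\]
By Lemma~\ref{lem:rules}(v), we merge these bounds for all $j$, together with $|\phi_f|\lesssim1$ and $|\psi_e|\lesssim1$, into bounds $|\phi_f|\preceq p_f$ and $|\psi_e|\preceq q_e$. Then $p_fq_e\lesssim1$. Since $\theta_j\bar\theta_j\lesssim\gamma_j$ and $\gamma_j\preceq1$, we also have $p_fq_e\lesssim u_{j,f}+\bar u_{j,e}+\gamma_j$ for every $j$.

\emph{Telescoping.} Fix $e,f$ and put $s_j:=\xi_f+t_j$. By Lemma~\ref{lem:levels}, for a suitable constant $\kappa$, the element $\mu:=p_fq_e/\kappa$ satisfies
\[
\mu\preceq1\qquad\text{and}\qquad\mu\preceq\frac{s_{j+1}}{t_j}+\frac{t_{j+1}}{\xi_e}\qquad(j\in[n-1]).
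\]
Multiply the first inequality by $\xi_f$ and the second by $t_j$, and add them. We obtain
\begin{equation}\label{eq:step}
\mu s_j\preceq2s_{j+1}+s_js_{j+1}/\xi_e.
\end{equation}
We claim that $\mu^j\xi_e\preceq3^js_{j+1}$ for $0\leq j<n$. For $j=0$, this follows from $\xi_e\preceq t_1$. For $j\geq1$, multiply~\eqref{eq:step} by $\mu^{j-1}\xi_e/s_j$ and use induction to get $\mu^j\xi_e\preceq(2\cdot3^{j-1}+1)s_{j+1}\preceq3^js_{j+1}$.

Since $s_n\preceq2\xi_f$, we conclude that $\mu^n\preceq\mu^{n-1}\preceq3^n\xi_f/\xi_e=(3x_f/x_e)^n$. Lemma~\ref{lem:rules}(iv) gives $\mu\preceq3x_f/x_e$. As $\mu^2\preceq\mu$, this proves $p_f^2q_e^2\lesssim x_f/x_e$.
\end{proof}

\section{Generalization to complex unimodular matroids}

\subsection{Extracting roots of determinants}

Passing from a complex representation to a rational one squares the determinant. Since $f_M$ is multilinear, the root can be extracted without subtraction.

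\begin{proposition}\label{prop:root}
Let $M$ be a matroid with $f_M^k=c\det(\sum_ex_eQ_e)$ for an integer $k\geq1$, a number $c>0$, and rational positive semidefinite matrices $Q_e$. Then a $(+,\times,/)$-circuit for $f_M$ can be built in time polynomial in the encoding length of the $Q_e$.
\end{proposition}
\begin{proof}
For $S\subseteq E(M)$, let $L_S:=\sum_{e\in S}x_eQ_e$, and let $f_S$ be $f_M$ with the variables outside $S$ set to zero. A set $S$ is spanning exactly if $\sum_{e\in S}Q_e$ is nonsingular. So we can find a basis $B$ greedily, and $f_B=x^B$.

We add the other elements one at a time. Let $S\supseteq B$ and $e\notin S$, and write $Q_e=\sum_l\lambda_lb_lb_l^\top$ with rational $\lambda_l>0$ and $b_l\neq0$. The polynomial $f_{S+e}$ is affine in $x_e$. Taking the logarithmic derivative of $f_{S+e}^k=c\det L_{S+e}$ at $x_e=0$ gives
\[
f_{S+e}=f_S\Big(1+\frac{x_e}{k}\tr(Q_eL_S^{-1})\Big)=f_S\Big(1+\frac{x_e}{k}\sum_l\lambda_l\,b_l^\top L_S^{-1}b_l\Big).
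\]
Choose an invertible rational matrix $R$ that maps $b_l$ to the last unit vector. Then $b_l^\top L_S^{-1}b_l$ is the last diagonal entry of $(RL_SR^\top)^{-1}$. By Cramer's rule, it is a quotient of two principal minors of $RL_SR^\top$, and Theorem~\ref{thm:main} applies to both.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:complex}]
Let $A$ be a representation of full row rank $r$ whose nonzero subdeterminants are sixth roots of unity, and let $\zeta:=e^{\pi\mathrm{i}/3}$. The Cauchy--Binet formula gives $f_M=\det(AXA^*)$. Let $Q_e$ be the symmetric matrix of the real quadratic form
\[
(y,z)\longmapsto\Big|\sum_{l=1}^r(y_l+\zeta z_l)A_{l,e}\Big|^2,\qquad y,z\in\mathbb{R}^r.
\]
It is positive semidefinite, with entries in $\{0,\pm\frac12,\pm1\}$. Viewing a Hermitian form as a real form squares its determinant, and each change of basis from $(1,\mathrm{i})$ to $(1,\zeta)$ contributes a factor $3/4$. Hence $\det(\sum_ex_eQ_e)=(3/4)^rf_M^2$, and Proposition~\ref{prop:root} applies.
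\end{proof}

\subsection{Hardness outside characteristic two}

Consider matrices in which each column is a unit vector, or a sum or difference of two distinct unit vectors. Their nonzero subdeterminants are powers of two up to sign~\cite{Zaslavsky}. They therefore represent the same matroid over all fields of characteristic other than two. These \emph{signed-graphic} matroids form a subclass of the dyadic matroids.

\begin{proposition}\label{prop:hard}
Counting the bases of a signed-graphic matroid is $\sharpP$-hard under Turing reductions. If the basis generating polynomials of these matroids have $(+,\times,/)$-circuits of polynomial size, then $\sharpP\subseteq\FPpoly$.
\end{proposition}
\begin{proof}
We reduce from computing the number $\mathrm{pm}(G)$ of perfect matchings of a graph $G$ on a vertex set $V$ of even size, which is $\sharpP$-hard~\cite{Valiant}. Identify the vertices with unit vectors. For each pair $\{u,v\}\subseteq V$, introduce a new unit vector $z$ and a gadget of eight elements
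\[
z+u,\quad z-u,\quad z+v,\quad z-v,\qquad u,\quad v,\quad u+v,\quad u-v.
\]
The resulting matroid $M$ depends only on $V$. If $uv$ is an edge, give these elements the weights $4,4,4,4,-1,-1,-2,-2$. Otherwise, give weight $16$ to $z+u$ and weight $0$ to the rest. Call the weight vector $w$.

A basis meets each gadget in an independent set $I$ that contains at least one of the first four vectors. Put $W(I):=\spn I\cap\spn\{u,v\}$, which has dimension $|I|-1$. A union of such sets, one per gadget, is a basis exactly if $\Q^V$ is the direct sum of the spaces $W(I)$. We add up the weights $w^I$ for each possible space in the gadget of an edge.
\begin{itemize}
\item The zero space has total weight $16$.
\item The lines spanned by $u$, $v$, $u+v$, $u-v$ arise from $1,1,2,2$ pairs among the first four vectors, each pair having weight $16$. The sets with one vector from each half of the gadget contribute $-16,-16,-32,-32$. So every line has total weight $0$.
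\item For the plane, the sets with three, two, and one of the first four vectors contribute $4\cdot64$, $-16\cdot26$, and $16\cdot13$. Here $13$ is the sum of the pairwise products of $1,1,2,2$. The total is $48$.
\end{itemize}
For a non-edge, only the zero space contributes, again with weight $16$. The chosen planes decompose $\Q^V$ exactly if their edges form a perfect matching. Hence
\[
f_M(w)=16^{\binom{|V|}{2}}\,3^{|V|/2}\,\mathrm{pm}(G).
\]
We can interpolate this value from $f_M(w+t\mathbf 1)$ for $t=3,\dots,r(M)+3$. Each of these values counts the bases of the signed-graphic matroid with $w_e+t$ parallel copies of each element $e$. This proves the first claim.

For the second claim, evaluate a $(+,\times,/)$-circuit of size $s$ for $f_M$ at these positive points, in floating-point arithmetic with $b$-bit mantissas. Each gate at most doubles the largest error in the logarithm of a value, and adds $O(2^{-b})$ to it. The exponents have polynomially many bits. The final relative error is $O(2^{s-b})$, so a polynomial $b$ determines the integer output. The circuit serves as the advice.
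\end{proof}

\begin{proof}[of Theorem~\ref{thm:dichotomy}]
A matroid representable over a field of characteristic two is representable over some finite field $\F_{2^k}$~\cite{Oxley}, and we may take $k$ even. By Whittle's theorem~\cite{Whittle}, a matroid representable over $\F_3$ and over $\F_{2^k}$ with $k$ even is a sixth-root-of-unity matroid. So Theorem~\ref{thm:complex} applies. In every other characteristic, the class contains all signed-graphic matroids, and Proposition~\ref{prop:hard} applies.
\end{proof}

\end{document}
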